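\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\XX}{\mathbf{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Rigidity of J-rotational maps]{A short proof of rigidity for J-rotational rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

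\begin{document}

\begin{abstract}
Lim proved that a J-rotational rational map of bounded type has no invariant line field on its Julia set, and that its Julia set has zero area unless there is a Herman curve. We give a short proof of both statements from textbook results. The estimates near a rotation quasicircle come from reflecting inverse branches defined on half-disks.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{J-rotational rational maps}

Let $f$ be a rational map of degree at least two, with Fatou set $F(f)$ and Julia set $J(f)$. Its postcritical set $P(f)$ is the smallest closed forward invariant set containing the critical values. Siegel disks and Herman rings are together called \emph{rotation domains}.

\begin{definition}
A \emph{rotation curve} of $f$ is a Jordan curve on which some iterate of $f$ acts as a homeomorphism conjugate to an irrational rotation. It is a \emph{rotation quasicircle} if it is a quasicircle, and a \emph{Herman curve} if no rotation domain contains it in its closure.
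\end{definition}

\begin{definition}
\label{def:jrot}
The map $f$ is \emph{J-rotational of bounded type} if it has at least one rotation curve, the rotation number of each rotation curve has bounded continued fraction entries, and each critical orbit in $J(f)$ is finite or lands on a rotation quasicircle.
\end{definition}

An \emph{invariant line field} on $J(f)$ is a measurable Beltrami differential $\mu$ with $f^*\mu=\mu$ such that $|\mu|$ is the indicator function of a subset of $J(f)$ of positive area. Our purpose is to give a simpler proof of the following theorem.

\begin{thmx}[{Lim \cite[Theorem A]{Lim23}}]
\label{thm:main}
Let $f$ be J-rotational of bounded type. Then there is no invariant line field on $J(f)$. If moreover $f$ has no Herman curve, then $J(f)$ has zero area.
\end{thmx}

Zero area goes back to Petersen \cite{Pe96} for quadratic polynomials with a bounded type Siegel disk. McMullen \cite{McM98} showed that those Julia sets are porous, and Zhang \cite{Z08} and Wang \cite{W12} treated rational maps that are postcritically finite away from a rotation domain.

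Lim's proof extends McMullen's. It constructs approximate rotations by an inductive pullback, and combines them with a thick-thin decomposition and hyperbolic expansion to find a univalent passage to a critical point at \emph{every} scale \cite[\S\S2.3, 3.2, 3.3]{Lim23}. It also uses Petersen's quasisymmetric linearization theorem \cite{Pe04}, Herman's analytic linearization theorem \cite{H79}, Ma\~n\'e's theorem \cite{Ma93}, McMullen's theorems on attraction to the postcritical set \cite[Theorems 3.9 and 3.17]{McM94}, and Shen's criterion \cite{She03}.

The proof below uses none of these five inputs, and no hyperbolic metric. It rests on two observations. First, each relevant quasicircle is isolated in the postcritical set, so all inverse branches exist on half-disks along it and need not be constructed. After reflection they are uniformly quasiconformal, which gives the distortion control we need, including quasisymmetric linearization. Second, a density point argument needs only \emph{one} sequence of scales. An orbit accumulating on the curve supplies such a sequence, because it must approach a critical point non-tangentially.

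Several ideas are borrowed. Lemma \ref{lem:shadow} is a pointwise form of McMullen's approximate rotation \cite[\S3]{McM98}, and treating the two sides of the curve separately follows \cite[\S2]{Lim23}. Pulling back from the moments at which an orbit passes a critical point appears in the zero area proofs of \cite{Pe96,Z08}. Lemma \ref{lem:koebe} is a complex version of the macroscopic Koebe principle of real dynamics \cite[Chapter IV]{dMvS93}. Proposition \ref{prop:qs} is a special case of \cite{Pe04}, and we prove it by the shortest interval argument familiar from the work of \'Swi\k{a}tek and Herman \cite{Sw88,H87}. Playing a critical return map against an almost constant line field is the method of \cite{McM94,She03,Lim23}.

We treat only Theorem \ref{thm:main}. The results of \cite{Lim23} on porosity and on $C^{1+\alpha}$ rigidity use control at every scale, and we do not reprove them.

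\subsection{Outline}

Section \ref{sec:curves} concerns a single rotation quasicircle. We show that orbits accumulating on it pass close to its preimage (Corollary \ref{cor:visit}), and that every small disk centered on it carries a return map with a critical point (Lemma \ref{lem:return}). In Section \ref{sec:rigidity}, we pull such disks back to almost every point of the Julia set and deduce Theorem \ref{thm:main}.

\subsection{Notation and standard facts}

We write $\D(x,r)$ for an open Euclidean disk and $\D=\D(0,1)$. The relation $a\asymp b$ means that $a=O(b)$ and $b=O(a)$. For a compact set $E$ and $\tau>0$, put
\[
E[\tau]:=\{u : \dist(u,E)<\tau\diam E\}.
\]
We use two facts about quasiconformal maps.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Let $E$ be a compact subset of a domain $\Omega\subset\C$ and let $K\geq1$. There is a homeomorphism $\eta$ of $[0,\infty)$ such that every $K$-quasiconformal embedding $G:\Omega\to\C$ is \emph{$\eta$-quasisymmetric} on $E$, that is,
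\[
\frac{|G(a)-G(s)|}{|G(b)-G(s)|}\leq\eta\left(\frac{|a-s|}{|b-s|}\right)\qquad\text{for } a,b,s\in E,\ b\neq s.
\]
See \cite[\S2]{V81} or \cite[\S3.6]{AIM09}. The same $\eta$ serves for all pairs similar to $(\Omega,E)$, and inverses of $\eta$-quasisymmetric maps are uniformly quasisymmetric.
\item\label{Q2} An orientation preserving homeomorphism of $\R/\Z$ that sends adjacent arcs of equal length to arcs of uniformly comparable length extends to a quasiconformal homeomorphism of $\C/\Z$ \cite{BA56}.
\end{enumerate}
We also use the following facts from \cite[\S\S8--16]{Mil06}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} (Fatou, Sullivan) An orbit in $F(f)$ converges to an attracting or parabolic cycle, or lands in a rotation domain.
\item\label{D2} The boundary of a rotation domain lies in $P(f)$.
\item\label{D3} If an open set $U$ meets $J(f)$, then $f^n(U)\supset J(f)$ for all large $n$.
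\item\label{D4} An orbit in $J(f)$ that converges to a repelling or parabolic cycle lands on it.
\end{enumerate}

\section{Rotation curves}
\label{sec:curves}

In this section, $f$ is a rational map fixing $\infty$, and $X\subset J(f)$ is an invariant quasicircle on which $f$ is conjugate to a rotation of bounded type. We assume that $P(f)\setminus X$ is closed.

\subsection{Straightening the curve}
\label{ss:model}

The bounded component of $\C\setminus X$ contains a point $o$ that is a pole or a fixed point. Indeed, if it contains no pole, then $f$ maps its closure into itself by the maximum principle, and Brouwer's theorem applies. The set $P_X:=P(f)\cup X\cup\{o,\infty\}$ is forward invariant.

Let $\T=\R/\Z$. Choose a $K$-quasiconformal homeomorphism $h:\C/\Z\to\C\setminus\{o\}$ with $h(\T)=X$, and put
\[
g:=h^{-1}\circ f\circ h .
\]
This is a branched covering of the cylinder with its two ends added. Fix $0<r_0<1/4$ such that the annulus $A:=\{|\im w|<r_0\}$ satisfies $h(A)\cap P_X=X$. We call $h(A)$ the \emph{collar} of $X$. By \ref{Q1}, $h$ is quasisymmetric on $A$.

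Let $|I|$ denote the Euclidean length of an arc $I\subset\T$. Its \emph{combinatorial length} is its mass under the invariant probability measure of $g|_\T$. We call an arc \emph{short} if its combinatorial length is below a small fixed constant; all its iterates then have small Euclidean length.

For a rotation of bounded type, there is a constant $C$ such that any $q$ consecutive points of an orbit are $1/(Cq)$-separated and $C/q$-dense. We use bounded type only through two consequences.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Every forward or backward orbit of $g|_\T$ enters any given arc of combinatorial length $\ell$ within $O(1/\ell)$ steps.
\item\label{B2} If an arc $T$ has combinatorial length $O(\ell)$ and $n=O(1/\ell)$, then only $O(1)$ of the arcs $T,g(T),\ldots,g^{n-1}(T)$ contain a critical point.
\end{enumerate}

A \emph{side} is one of the two open half-cylinders bounded by $\T$. Near a point $x\in\T$ of local degree $d$, the set $g^{-1}(\T)$ consists of $2d$ rays issuing from $x$, and each sector between consecutive rays is mapped homeomorphically onto a half-disk at $g(x)$. Two rays run along $\T$. Since $g|_\T$ is injective, each of the others lies in one side.

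\begin{definition}
Given a side $Y$, the point $x$ is \emph{$Y$-critical} if one of these rays lies in $Y$.
\end{definition}

A $Y$-critical point is a critical point. If $x$ is not $Y$-critical, then $Y$ contains just one sector at $x$. As both $g$ and $g|_\T$ preserve orientation, $g$ then maps a neighborhood of $x$ in $\overline Y$ homeomorphically onto a neighborhood of $g(x)$ in $\overline Y$.

\subsection{Inverse branches}

\begin{lemma}[Reflected branches]
\label{lem:branch}
Let $Y$ be a side and let $T\subset\T$ be an open arc such that the disk $B$ with diameter $g^n(T)$ lies in $A$. Suppose that none of $T,\ldots,g^{n-1}(T)$ contains a $Y$-critical point. Then there is a $K^2$-quasiconformal embedding $G:B\to\C$, preserving the sign of the imaginary part, such that modulo $\Z$,
\[
G(g^n(T))=T\qquad\text{and}\qquad g^n\circ G=\mathrm{id}\ \text{ on } B\cap\overline Y .
\]
\end{lemma}

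\begin{proof}
The half-disk $B\cap Y$ is simply connected and misses $h^{-1}(P_X)$. So all branches of $g^{-n}$ on it are well-defined $K^2$-quasiconformal embeddings that omit $\T$ and the two ends. At each $x\in T$, the map $g^n$ is a local homeomorphism of $\overline Y$, and its local inverse singles out one of these branches. That branch is locally constant in $x$, hence independent of $x$. It therefore takes values in $Y$ and extends continuously to the diameter as $(g|_\T)^{-n}$. Lift it to $\C$ and extend it by $G(\bar u)=\overline{G(u)}$.
\end{proof}

\begin{lemma}[Koebe principle]
\label{lem:koebe}
For all $\tau\in(0,1]$ and $N\geq0$, there is $\tau'\in(0,\tau]$ with the following property. Let $I$ be a closed subarc of a short open arc $T$, and suppose that at most $N$ of the arcs $T,\ldots,g^{n-1}(T)$ contain a critical point. If $g^n(I)[\tau]\cap\T\subset g^n(T)$, then
\[
g^n\big(I[\tau']\big)\subset g^n(I)[\tau]\qquad\text{and}\qquad I[\tau']\cap\T\subset T.
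\]
\end{lemma}

\begin{proof}
The second inclusion follows from the first, because $g|_\T$ is injective. It has the same form as the hypothesis, so the statement passes to compositions. Now $g^n$ splits into at most $2N+1$ blocks, each of which is a single step or involves no arc containing a critical point. Thus two cases suffice.

\smallskip
\noindent\textbf{Case 1:} $N=0$.

Put $I'=g^n(I)$. For either side $Y$, the map $G$ of Lemma \ref{lem:branch} is defined on $I'[\tau]$ and sends $I'$ onto $I$. By \ref{Q1} on the closure of $I'[\tau/2]$, the image of $\partial (I'[\tau/2])$ is at distance at least $\tau'|I|$ from $I$, where $\tau'$ depends only on $\tau$ and $K$. Hence $G(I'[\tau])\supset I[\tau']$, and $g^n$ maps $I[\tau']\cap\overline Y$ into $I'[\tau]$.

\smallskip
\noindent\textbf{Case 2:} $n=1$.

Put $E=h(I)$, $D=\diam E$, and $m=\sup_{E[1]}|f'|$. Near $X$ we have $|f'(u)|\asymp\prod|u-c_i|$, where $c_i$ runs over the critical points on $X$ with multiplicity. As $D$ is small, some $y\in E$ is at distance at least $D/3$ from every $c_i$, and so $|f'(y)|\asymp m$. For $0<\varepsilon<1/2$, there is $y'\in E$ with $|y'-y|=\varepsilon D$, and Cauchy's estimate for $f''$ gives
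\[
|f(y')-f(y)|\geq\varepsilon D|f'(y)|-\varepsilon^2mD .
\]
Fixing a small $\varepsilon$, we get $mD\leq C\diam f(E)$ with $C$ uniform. Therefore $f(E[\sigma])\subset f(E)[C\sigma]$ for all $\sigma\leq1$. Since $h$ and $h^{-1}$ are quasisymmetric, the claim follows.
\end{proof}

\begin{proposition}[Linearization]
\label{prop:qs}
The map $h$ can be chosen so that $g|_\T$ is a rigid rotation $x\mapsto x+\theta$.
\end{proposition}

\begin{proof}
Let $\ell$ be small. Among the closed arcs of combinatorial length $2\ell$, let $S$ have the least Euclidean length. Let $\hat S$ be the open arc obtained by extending $S$ by combinatorial length $2\ell$ at both ends. By minimality, $S[1]\cap\T\subset\hat S$.

Let $I$ be any closed arc of combinatorial length $\ell$. By \ref{B1}, $g^n(I)\subset S$ for some $n=O(1/\ell)$. By \ref{B2}, Lemma \ref{lem:koebe} applies to $T=(g|_\T)^{-n}(\hat S)$ with $\tau=1$ and $N=O(1)$, and gives $I[\tau']\cap\T\subset T$. The arc $T$ extends beyond $I$ by combinatorial length at most $3\ell$ at each end. So each of the two arcs of combinatorial length $3\ell$ adjacent to $I$ has Euclidean length at least $\tau'|I|$.

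It follows that sliding an arc of combinatorial length $3\ell$ by $\ell$, in either direction, multiplies its Euclidean length by at most $1+1/\tau'$. Sliding three times, we see that adjacent arcs of combinatorial length $3\ell$ have comparable Euclidean lengths. For $\ell$ bounded away from zero, the same holds by compactness. By \ref{Q2}, the orientation preserving conjugacy from the rotation to $g|_\T$ extends quasiconformally to $\C/\Z$. Precompose $h$ with this extension.
\end{proof}

From now on we use such an $h$, and adjust $K$ and $A$ accordingly.

\subsection{Approaching a critical point}

\begin{lemma}[Shadowing]
\label{lem:shadow}
There is $M>1$ with the following property. Let $w$ lie in a side $Y$, and put $x=\re w$ and $\delta=|\im w|$. Suppose that $M\delta\leq r_0$ and that none of the disks $\D(x+k\theta,M\delta)$, $0\leq k<n$, contains a $Y$-critical point. Then
\[
g^n(w)\in Y\cap A,\qquad |g^n(w)-(x+n\theta)|<M\delta,\qquad |\im g^n(w)|\geq\delta/M .
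\]
\end{lemma}

\begin{proof}
Let $H=\eta(1)\geq 1$, where $\eta$ is given by \ref{Q1} for $K^2$-quasiconformal maps on $\D\supset\overline{\D(0,1/2)}$. Set $M=7H$ and apply Lemma \ref{lem:branch} to $T=(x-M\delta,x+M\delta)$. Translate the domain and range of $G$, and divide both by $M\delta$. Then $G:\D\to\C$ fixes $(-1,1)$ pointwise, and $w$ becomes $\pm i/M$.

Let $|u|\leq1/6$ and $s\in[-1/6,1/6]$. Comparing $u$ with the fixed point $s+|u-s|$ gives
\[
H^{-1}|u-s|\leq|G(u)-s|\leq H|u-s| .
\]
Taking $s=0$ shows that $\pm i/M=G(u)$ for some $u$ with $|u|\leq H/M=1/7$. This point lies on the same side as $w$, so it represents $g^n(w)$. Taking $s=\re u$ gives $1/M\leq H|\im u|$. Now undo the scaling.
\end{proof}

If there were no $Y$-critical point, all orbits starting in $\overline Y$ near $\T$ would therefore stay in $A$. Since $h(A)$ is bounded, Montel's theorem gives two conclusions. First, $\T$ contains a critical point, because $X\subset J(f)$. Second, there is a $Y$-critical point whenever $Y\cap h^{-1}(J(f))$ accumulates on $\T$.

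\begin{corollary}[Non-tangential visits]
\label{cor:visit}
Let $\kappa=1/(2M^2)$. Suppose that $h(w_0)\in J(f)$ and that the orbit $w_n=g^n(w_0)$ accumulates on $\T$ without landing on it. Then there are a side $Y$, arbitrarily large $n$, and arbitrarily small $r$ such that, for some critical point $c\in\T$, the arc
\[
\{u\in Y : |u-c|=r,\ |\im u|\geq\kappa r\}
\]
contains both $w_n$ and a point $a$ of $g^{-1}(\T)$.
\end{corollary}

\begin{proof}
Choose a side $Y$ from which the orbit accumulates on $\T$, so that a $Y$-critical point exists. Take a large $m$ with $w_m\in Y$ and $\delta=|\im w_m|$ small. Let $k\geq0$ be the first time that $\D(\re w_m+k\theta,M\delta)$ contains a $Y$-critical point $c$, and put $n=m+k$. By Lemma \ref{lem:shadow}, $w_n\in Y$ and
\[
r:=|w_n-c|\leq2M\delta\leq2M^2|\im w_n| .
\]

Since $r$ is small, a ray of $g^{-1}(\T)\cap Y$ issuing from $c$ contains a point $a$ with $|a-c|=r$. As $g(a)\notin Y$, Lemma \ref{lem:shadow} for a single step shows that $\re a$ is within $M|\im a|$ of a $Y$-critical point. That point is within $(M+1)r$ of $c$, so it equals $c$. Hence $r\leq(M+1)|\im a|$.
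\end{proof}

\begin{lemma}[Critical returns]
\label{lem:return}
There is $\varepsilon_0>0$ such that for every disk $\D(x,\ell)\subset A$ with $x\in\T$, some iterate $g^n$ has a critical point $p\in\T$ for which both $\D(p,\varepsilon_0\ell)$ and its image under $g^n$ lie in $\D(x,\ell)$.
\end{lemma}

\begin{proof}
After shrinking $\ell$ by a fixed factor, arcs of length $2\ell$ are short. Let $c\in\T$ be a critical point. By \ref{B1}, there are positive integers $j,k=O(1/\ell)$ such that $p:=c-j\theta$ and $c+k\theta$ lie in $\D(x,\ell/4)$. Then $p$ is a critical point of $g^n$ for $n=j+k$. Let $I\subset T$ be the arcs centered at $p$ of lengths $\ell/2$ and $3\ell/2$. Both $I[1]$ and $g^n(I)[1]$ lie in $\D(x,\ell)$. By \ref{B2}, Lemma \ref{lem:koebe} applies with $\tau=1$ and $N=O(1)$, and $I[\tau']$ contains $\D(p,\tau'\ell/2)$.
\end{proof}

\section{Rigidity of J-rotational rational maps}
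\label{sec:rigidity}

Let $f$ now be J-rotational of bounded type.

\subsection{The postcritical set}

Let $\XX$ be the union of the cycles of those rotation quasicircles on which some critical orbit in $J(f)$ lands. A rotation curve is a minimal set of an iterate, so two such curves are equal or disjoint. Thus $\XX$ is a finite disjoint union of rotation curves contained in $J(f)\cap P(f)$. Each of them is a quasicircle, since an iterate maps it onto one, and the preimage of a quasicircle under a rational map is locally a quasiconformal image of a finite union of radii of a disk.

Passing to an iterate changes neither $J(f)$ nor $P(f)$, and preserves invariant line fields and bounded type. So we may assume that $f$ preserves each component of $\XX$ and that $\infty$ is a repelling fixed point. Put
\[
P:=P(f)\cup\{\infty\},\qquad Q:=P\setminus\XX .
\]
A critical orbit in $J(f)$ has only finitely many points outside $\XX$. By \ref{D1}, the closure of a critical orbit in $F(f)$ meets $J(f)$ in at most a parabolic cycle. Hence $Q$ is compact, $Q\cap J(f)$ is finite, and $Q$ accumulates in $J(f)$ only at parabolic points. In particular, Section \ref{sec:curves} applies to every component of $\XX$.

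\begin{lemma}
\label{lem:nonempty}
The map $f$ has no Cremer point, and $\XX$ is non-empty.
\end{lemma}

\begin{proof}
Suppose $x$ is a Cremer point, which we may assume is fixed. A small disk $\D(x,r)$ meets $P$ at most in $x$, and $f^n$ is unbranched at $x$. So $f^n$ has a univalent inverse branch $\D(x,r)\to\C$ fixing $x$, with derivative of modulus one there. By Koebe's theorem, its image contains $\D(x,r/4)$. The iterates are thus bounded near $x$, contradicting $x\in J(f)$.

Suppose $\XX$ is empty. Then $P\cap J(f)$ is a finite set of preperiodic points, and by \ref{D2} there is no rotation domain. So the rotation curve provided by Definition \ref{def:jrot} lies in $J(f)$ by \ref{D1}, and it is at some distance $r>0$ from $P$. We may assume it is invariant. Choose a subarc with endpoints $x\neq x'$ all of whose iterates have diameter less than $r/2$. The branch of $f^{-n}$ on $\D(f^n(x),r)$ sending the center to $x$ sends $f^n(x')$ to $x'$. By Koebe's theorem, its image contains a disk about $x$ independent of $n$, and we reach the same contradiction.
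\end{proof}

\subsection{Visiting the rotation curves}

\begin{definition}
A disk $\D(y,\rho)$ is a \emph{window} if some iterate $f^m$ maps it univalently into the collar of a component $X$ of $\XX$, with $f^m(y)\in X$.
\end{definition}

\begin{proposition}[Nearby windows]
\label{prop:windows}
For almost every $z\in J(f)$, there are windows $\D(y_j,\rho_j)$ with $\rho_j\to0$ and $|y_j-z|=O(\rho_j)$.
\end{proposition}

\begin{proof}
Quasicircles have zero area, so we may assume that the orbit of $z$ is infinite and does not land on $\XX$. Its limit set $\omega(z)$ is not contained in the finite set $Q\cap J(f)$. Otherwise the orbit would converge to a cycle, contrary to Lemma \ref{lem:nonempty} and \ref{D4}. So $\omega(z)$ meets the complement of $P$ or meets $\XX$.

In either case, we will find a simply connected domain $\Omega$, a compact set $E\subset\Omega$, and $\varepsilon>0$ with the following property. For infinitely many $n$, there are a $K$-quasiconformal embedding $\chi_n:\Omega\to\C\setminus P$ and disks $\D(u_n,\varepsilon),\D(a_n,\varepsilon)\subset E$ such that
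\begin{enumerate}[label=(\roman*)]
\item $\chi_n(u_n)=f^n(z)$;
\item an iterate of $f$ maps $\chi_n(\D(a_n,\varepsilon))$ univalently into the collar of a component $X$ of $\XX$, sending $\chi_n(a_n)$ into $X$.
\end{enumerate}

\smallskip
\noindent\textbf{Case 1:} $\omega(z)$ contains a point $v\notin P$.

Let $\Omega$ be a disk about $v$ disjoint from $P$, let $\chi_n$ be the identity, and take times $n$ along which $u_n=f^n(z)\to v$. By \ref{D3}, $f^k(\Omega)\supset\XX$ for some $k$. By Lemma \ref{lem:nonempty}, $\XX$ is infinite, so some $a\in\Omega\cap f^{-k}(\XX)$ is not a critical point of $f^k$. Take $a_n=a$ and $\varepsilon$ small.

\smallskip
\noindent\textbf{Case 2:} $\omega(z)$ meets a component $X$ of $\XX$.

Take $Y,n,r,c,a$ from Corollary \ref{cor:visit} with $w_0=h^{-1}(z)$. Let $\Omega$ be the upper or lower half of $\D(0,2)$, according to $Y$, and put $\chi_n(\zeta)=h(c+r\zeta)$. The points $u_n=(w_n-c)/r$ and $a_n=(a-c)/r$ lie in a fixed compact subset of $\Omega$, and (i) holds. Since $h$ is quasisymmetric,
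\[
\chi_n(\D(a_n,\varepsilon))\subset\D\big(h(a),\,\eta(\varepsilon)\,|h(a)-h(c)|\big).
\]
In a conformal coordinate at $h(c)$, the map $f-f(h(c))$ is a power map. So for a small fixed $\varepsilon$ and all small $r$, the map $f$ is univalent on the disk above. The image is small and contains $f(h(a))\in X$, which gives (ii).

\smallskip
As $\chi_n(\Omega)$ is simply connected and misses $P$, we can lift $\chi_n$ under $f^n$ to a $K$-quasiconformal embedding $\Psi_n:\Omega\to\C$ with $\Psi_n(u_n)=z$. Put $y_n=\Psi_n(a_n)$. By \ref{Q1}, there are radii $\rho_n\asymp\diam\Psi_n(E)$ such that
\[
\D(y_n,\rho_n)\subset\Psi_n(\D(a_n,\varepsilon))\qquad\text{and}\qquad\D(z,\rho_n)\subset\Psi_n(\D(u_n,\varepsilon)).
\]
The first disk is a window by (ii), and $|y_n-z|\leq\diam\Psi_n(E)=O(\rho_n)$. On the second disk, $f^n$ omits the point $\infty\in J(f)$, so $\rho_n\to0$ by \ref{D3}.
\end{proof}

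Let us rescale the windows at such a point $z$. Pass to a subsequence along which they are mapped, by iterates $f^{m_j}$, into the collar of one curve $X$. Put
\[
\Lambda_j(\zeta):=f^{m_j}(y_j+\rho_j\zeta),\qquad\zeta\in\D .
\]
Lift $h^{-1}\circ\Lambda_j$ to a $K$-quasiconformal embedding $\Theta_j$ of $\D$ into the strip $\{|\im w|<r_0\}$. Let $x_j=\Theta_j(0)\in\R$ and $\ell_j=\min_{|\zeta|=1/2}|\Theta_j(\zeta)-x_j|$, and define
\[
\alpha_j:\overline\D\to\overline{\D(0,1/2)},\qquad\alpha_j(w):=\Theta_j^{-1}(x_j+\ell_jw).
\]
These maps fix $0$, satisfy $\max|\alpha_j|=1/2$, and are uniformly quasisymmetric by \ref{Q1}. So along a further subsequence,
\begin{equation}
\label{eq:limit}
\alpha_j\to\alpha\quad\text{uniformly on }\overline\D,\text{ where }\alpha\text{ is an embedding.}
\end{equation}

\subsection{No invariant line fields}

\begin{theorem}
\label{thm:nilf}
There is no invariant line field on $J(f)$.
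\end{theorem}

\begin{proof}
Suppose $\mu$ is one. Choose a Lebesgue point $z$ of $\mu$ with $|\mu(z)|=1$ at which Proposition \ref{prop:windows} holds, and rescale as above. Since $|y_j-z|=O(\rho_j)$, the functions $\mu_j(\zeta):=\mu(y_j+\rho_j\zeta)$ converge in $L^1(\D)$ to the constant $\mu(z)$. By invariance, $\mu_j=\Lambda_j^*\mu$.

Apply Lemma \ref{lem:return} to $\D(x_j,\ell_j)$, and rescale this disk to $\D$. The resulting iterate $g^{n_j}$ becomes a map $g_j:\D(p_j,\varepsilon_0)\to\D$, defined on a subdisk of $\D$. It is branched at the real point $p_j$ and acts on real points as a translation $s\mapsto s+t_j$. The map $R_j:=\alpha_j\circ g_j\circ\alpha_j^{-1}$ satisfies
\[
\Lambda_j\circ R_j=f^{n_j}\circ\Lambda_j .
\]
Hence $R_j$ is holomorphic, has a critical point at $\alpha_j(p_j)$, and satisfies $R_j^*\mu_j=\mu_j$.

Pass to a subsequence with $p_j\to p$ and $t_j\to t$. By \eqref{eq:limit}, the maps $R_j$ are eventually defined on a fixed disk about $\alpha(p)$. They are bounded, so we may assume that they converge there to a holomorphic map $R$, and $R'(\alpha(p))=0$. We have $R(\alpha(s))=\alpha(s+t)$ for real $s$ near $p$, so $R$ is not constant.

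On a small disk about a point where $R'\neq0$, the maps $R_j$ are uniformly bi-Lipschitz for large $j$, so $\mu_j\circ R_j\to\mu(z)$ in measure. Passing to the limit in
\[
(\mu_j\circ R_j)\,\overline{R_j'}/R_j'=\mu_j
\]
shows that $R'$ is real on that disk. Thus $R'$ is constant, and it vanishes at $\alpha(p)$. So $R$ is constant, a contradiction.
\end{proof}

\subsection{Zero Lebesgue measure}

\begin{theorem}
\label{thm:area}
If $f$ has no Herman curve, then $J(f)$ has zero area.
\end{theorem}

\begin{proof}
Let $z$ satisfy Proposition \ref{prop:windows}, and rescale as above. The curve $X$ lies in the boundary of a rotation domain $U$. By \ref{D2}, $\partial U$ misses $h(A)\setminus X$, so $U$ contains one of the two halves of the collar. Let $W$ be the corresponding open half of $\D$. By \eqref{eq:limit}, the sets $\alpha_j(W)$ eventually contain a fixed disk, which $\Lambda_j$ maps into $U$. Thus $\D(y_j,\rho_j)$ contains a disk of radius $\asymp\rho_j$ in $F(f)$, and $z$ is not a density point of $J(f)$. This holds for almost every $z\in J(f)$, so $J(f)$ has zero area.
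\end{proof}

Theorems \ref{thm:nilf} and \ref{thm:area} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{dMvS93}

\bibitem[AIM09]{AIM09}
K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[BA56]{BA56}
A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[dMvS93]{dMvS93}
W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Her79]{H79}
M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem[Her87]{H87}
M. Herman, \emph{Conjugaison quasi sym\'etrique des hom\'eomorphismes analytiques du cercle \`a des rotations}, manuscript, 1987.

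\bibitem[Lim23]{Lim23}
W. R. Lim, \emph{Rigidity of J-rotational rational maps and critical quasicircle maps}, arXiv:2308.07217.

\bibitem[Ma\~n93]{Ma93}
R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem[McM94]{McM94}
C. McMullen, \emph{Complex dynamics and renormalization}, Annals of Mathematics Studies 135, Princeton University Press, 1994.

\bibitem[McM98]{McM98}
C. McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. \textbf{180} (1998), 247--292.

\bibitem[Mil06]{Mil06}
J. Milnor, \emph{Dynamics in one complex variable}, third edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem[Pet96]{Pe96}
C. L. Petersen, \emph{Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. \textbf{177} (1996), 163--224.

\bibitem[Pet04]{Pe04}
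C. L. Petersen, \emph{On holomorphic critical quasi-circle maps}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1739--1751.

\bibitem[She03]{She03}
W. Shen, \emph{On the measurable dynamics of real rational functions}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 957--983.

\bibitem[\'Swi88]{Sw88}
G. \'Swi\k{a}tek, \emph{Rational rotation numbers for maps of the circle}, Comm. Math. Phys. \textbf{119} (1988), 109--128.

\bibitem[V\"ai81]{V81}
J. V\"ais\"al\"a, \emph{Quasi-symmetric embeddings in Euclidean spaces}, Trans. Amer. Math. Soc. \textbf{264} (1981), 191--204.

\bibitem[Wan12]{W12}
X. Wang, \emph{A decomposition theorem for Herman maps}, arXiv:1203.5563.

\bibitem[Zha08]{Z08}
G. Zhang, \emph{Dynamics of Siegel rational maps with prescribed combinatorics}, arXiv:0811.3043.

\end{thebibliography}

\end{document}
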